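\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[T1]{fontenc}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\uk}{\underline{k}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\title[Galois groups of zeta polynomials]{Galois groups of the Carlitz--Goss zeta polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a negative integer $-k$, the Carlitz--Goss zeta function of $\FF_p[\theta]$ is given by a polynomial. We prove that in each degree, for all but finitely many $k$ prime to $p$, its non-trivial part is irreducible with symmetric Galois group. We deduce this from the same statement in two or more variables, where there are no exceptions.

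\medskip\noindent{\sc R\'esum\'e.} En tout entier n\'egatif $-k$, la fonction z\^eta de Carlitz--Goss de $\FF_p[\theta]$ est donn\'ee par un polyn\^ome. En chaque degr\'e, et sauf pour un nombre fini de $k$ premiers \`a $p$, sa partie non triviale est irr\'eductible, de groupe de Galois sym\'etrique.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number. We write $A=\FF_p[\theta]$, $K=\FF_p(\theta)$ and $K_\infty=\FF_p((1/\theta))$, and $A^+$ stands for the set of monic elements of $A$. For $k\geq1$, the zeta function of Carlitz and Goss is represented at $-k$ by the {\em special polynomial}
$$Z_k(X)=\sum_{a\in A^+}a^kX^{\deg a}\in A[X],$$
see \cite[Chapter 8]{GOS}. It has a {\em trivial zero} at $X=1$ when $p-1$ divides $k$. The number of its other zeros is
$$r(k)=\left\lceil\frac{\ell(k)}{p-1}\right\rceil-1,$$
where $\ell(k)$ is the sum of the digits of $k$ in base $p$. The Riemann hypothesis of this theory, proved in \cite{WAN}, contains the following.

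\begin{Theorem}[Wan]\label{wan}
The zeros of $Z_k$ are simple and belong to $K_\infty$.
\end{Theorem}

Sheats \cite{SHE} extended this to all finite constant fields, and Kramer-Miller and Upton \cite{KMU} obtained a version for ordinary curves. These results describe the zeros at one place. The zeros are also algebraic over $K$, and one can ask: {\em are the non-trivial zeros of $Z_k$ all conjugate, and is their Galois group $G_k$ the symmetric group $\Sym_{r(k)}$?} The question goes back to computations of Goss (\footnote{We recall in particular the example $p=5$, $k=1249$ of \cite{GOS2}. This attribution is made from memory. We do not know a place where the expected answer is printed as a formal conjecture.}). To our knowledge, no general result on $G_k$ is available. The Newton polygon at infinity gives no information, since $Z_k$ splits there.

We answer the question in every degree, up to finitely many exponents which we bound explicitly (Theorem \ref{main}). We first solve it without exception for the special polynomials in several variables (Theorem \ref{several}). We also prove that $G_k=\Sym_{r(k)}$ for $\gg x/(\log x)^{10}$ integers $k\leq x$ (Theorem \ref{gap}). We do not prove that the finite sets of exceptions are empty, nor that their union has density zero, and we only treat prime constant fields.

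\section{The result}

We begin with the polynomials in several variables. They are attached to the $L$-series of Pellarin \cite{PEL1}, and their degrees were determined by Perkins \cite{PER}.

\begin{Definition}{\em
Let $\uk=(k_0,\ldots,k_\nu)$ be non-negative integers, not all zero. We set
$$Z_{\uk}(X)=\sum_{a\in A^+}a(t_0)^{k_0}\cdots a(t_\nu)^{k_\nu}X^{\deg a}.$$
The {\em points of $t_i$} are the powers $t_i^{p^e}$, each repeated as many times as the digit of $p^e$ in $k_i$. Let $\tau_1,\ldots,\tau_\ell$ be the points of all the variables. We put $r=\lceil\ell/(p-1)\rceil-1$ and
$$g(x)=\prod_{j=1}^\ell(\tau_j-x)=\sum_nc_nx^n,\quad M=(c_{pi-j})_{1\leq i,j\leq r},\quad F_{\uk}(\lambda)=\det(\lambda-M).$$}
\end{Definition}

The general term of $Z_{\uk}$ is $a(\tau_1)\cdots a(\tau_\ell)X^{\deg a}$, so that $Z$, $M$ and $F$ make sense for any list of points. As in \cite{PER,PEL2}, we return to one variable by substituting Frobenius powers of $\theta$ for the $t_i$. If $Q$ is a power of $p$ larger than all the $k_i$, then
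\begin{equation}\label{subst}
F_k=F_{\uk}\big|_{t_i=\theta^{Q^i}},\qquad k=\sum_ik_iQ^i.
\end{equation}

\subsection{The special polynomials as determinants}

Put $\psi(\sum_n a_nx^n)=\sum_na_{pn}x^n$ and $Tf=\psi(gf)$. Then $M$ is the matrix of $T$ on the space $V$ with basis $x,\ldots,x^r$. The next formula is a well-known form of Dwork's trace formula; see \cite{AND}.

\begin{Proposition}\label{det}
We have $Z(X)=(1-X)X^rF(1/X)$ if $p-1\mid\ell$, and $Z(X)=X^rF(1/X)$ otherwise.
\end{Proposition}

\begin{proof}
Treat the $\tau_j$ as indeterminates over $\ZZ_p$ and let $T$ act on all the polynomials of degree $\leq\ell$. Then
$$(p^n-1)\operatorname{tr}T^n=\sum_{\xi^{p^n-1}=1}g(\xi)g(\xi^p)\cdots g(\xi^{p^{n-1}}).$$
Thus $\det(1-XT)/\det(1-pXT)$ is an Euler product over the Frobenius orbits of roots of unity of order prime to $p$. Modulo $p$, this is the Euler product of $Z$ without its factor $(1-c_0X)^{-1}$ at $\theta$. Hence $Z$ is the determinant of $1-XT$ on the multiples of $x$. Finally, $T$ lowers the degrees $>\ell/(p-1)$, and if $p-1\mid\ell$ its diagonal entry in degree $\ell/(p-1)$ is $c_\ell=1$.
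\end{proof}

So $G_k$ is the Galois group of $F_k$ over $K$. By Theorem \ref{wan}, it is also its Galois group over $\overline{\FF}_p(\theta)$. We have $G_{pk}=G_k$, because purely inseparable extensions do not change Galois groups.

\subsubsection{Example} For $p=2$, with the exponents $1$ and $3$ in the variables $u$ and $t$,
$$F=\lambda^2+(u+t)(1+t+t^2)\lambda+(u+t)(u+t^2)(t+t^2).$$
This specializes to $F_{3+2^N}$ for every $N\geq2$.

\subsection{Statements}

\begin{Theorem}\label{main}
Let $k$ be prime to $p$, with $s$ non-zero digits in base $p$. If $\log_pk\geq2000^s$, then $F_k$ is irreducible over $K$ and $G_k=\Sym_{r(k)}$. In particular, for each $r$, there are only finitely many $k$ prime to $p$ with $r(k)=r$ and $G_k\neq\Sym_r$.
\end{Theorem}

The second assertion follows from the first, as $s\leq(p-1)(r+1)$. There is nothing to prove if $r\leq1$, and we assume $r\geq2$ from now on. The {\em sign character} of a separable polynomial is the signature of the Galois action on its roots.

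\begin{Theorem}\label{several}
Let $\nu\geq1$ and $k_0,\ldots,k_\nu\geq1$.
\begin{enumerate}
\item The Galois group $G$ of $F_{\uk}$ over $\overline{\FF}_p(t_0,\ldots,t_\nu)$ is $\Sym_r$.
\item Let $i\neq j$. Even after adjoining further indeterminates, the sign character $\chi$ of $F_{\uk}$ is not the product of a quadratic character defined without $t_i$ and of one defined without $t_j$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{gap}
Let $m,n$ be prime to $p$, with $\ell(m),\ell(n)\geq p$. Let $Q$ be a power of $p$, $k=m+Qn$ and $r=r(k)$. If $Q\geq2r^{10}mn^2$, then $G_k=\Sym_r$.
\end{Theorem}

Taking $n=2p-1$ and letting $m$ vary gives $\gg_px/(\log x)^{10}$ such exponents $k\leq x$.

\section{Galois groups in several variables}

This section proves Theorem \ref{several}. We fix all the variables but one in a valued field. The roots of $F$ are then close to the diagonal entries of $M$, except on certain small discs, and these discs produce the permutations.

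\subsection{Estimates for the matrix $M$}

Let $\Omega$ be a complete algebraically closed valued field of characteristic $p$ with $|\Omega^\times|=\mathbb{R}_{>0}$. In this subsection we work in any complete extension of $\Omega$. We write $x\sim y$ if $|x-y|<|y|$.

Take non-zero points with $|\tau_1|\leq\cdots\leq|\tau_\ell|$, and put $\gamma_n=\prod_{j>n}|\tau_j|$. Then $|c_n|\leq\gamma_n$, and we call $c_n$ {\em full} if equality holds. A {\em cluster} is a maximal group of points of the same absolute value. It is {\em pure} if it consists of at most $p-1$ equal points. If a cluster occupies the positions $e+1,\ldots,d$ and $e\leq n\leq d$, then $c_n$ is full if and only if the coefficient of $x^{n-e}$ in $\prod_{j=e+1}^d(\tau_j/\tau_d-x)$ has absolute value $1$. This holds for $n=e$ and $n=d$, and for all these $n$ if the cluster is pure.

We put $n_i=(p-1)i$ and
$$W_i=\gamma_{n_i},\qquad U_i=|\tau_{n_i}|,\qquad L_i=|\tau_{n_i+p}|^{-1},\qquad\kappa_i=U_iL_i,$$
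the last three for $i<r$. Let $\pi_{ij}=U_i\cdots U_{j-1}$ if $i\leq j$, let $\pi_{ij}=L_j\cdots L_{i-1}$ if $i\geq j$, and let $\kappa_{ij}=\pi_{ij}\pi_{ji}$. Then
\begin{equation}\label{control}
|M_{ij}|\leq W_i\pi_{ij}.
\end{equation}
Indeed $M_{ij}=c_{n_i+i-j}$, and for a non-zero entry $\gamma_{n_i+i-j}/W_i$ equals $|\tau_{n_i}\tau_{n_i-1}\cdots|$ or $|\tau_{n_i+1}\tau_{n_i+2}\cdots|^{-1}$, with $|i-j|$ factors. For $|i-j|\leq1$, equality in (\ref{control}) means that the coefficient is full. For $|i-j|\geq2$, a comparison of the second factors shows that the inequality is strict, unless one cluster contains
\begin{equation}\label{strict}
\tau_{n_i-1}\text{ and }\tau_{n_{i+1}}\quad(j>i),\qquad\text{or}\qquad\tau_{n_{i-1}+1}\text{ and }\tau_{n_i+2}\quad(j<i).
\end{equation}

A matrix satisfying (\ref{control}) for some positive $W_i,U_i,L_i$ with all $\kappa_i<1$ will be called {\em controlled}. It is {\em sharp above} if (\ref{control}) is an equality for $j=i+1$ and is strict for $j>i+1$. We define {\em sharp below} in the same way. If no cluster has more than $p$ points, $M$ is controlled. If moreover the $M_{i,i\pm1}$ are full, it is sharp on both sides.

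\begin{Lemma}\label{minors}
Let $M$ be controlled, $F=\det(\lambda-M)$ and $w_s=\max(|\lambda|,W_s)$.
\begin{enumerate}
\item The principal minor of $\lambda-M$ on a set $S$ differs from $\prod_{s\in S}(\lambda-M_{ss})$ by at most $(\max_i\kappa_i)\prod_{s\in S}w_s$.
\item Let $M$ be sharp on both sides, let $i\neq j$, and let $\lambda$ be a root of the principal minor omitting $i$. Suppose that $|\lambda-M_{ss}|=w_s$ for $s\neq i,j$, and that $|\lambda|\leq W_s$ for $s$ strictly between $i$ and $j$. Then $|F(\lambda)|=\kappa_{ij}W_iW_j\prod_{s\neq i,j}w_s$.
\item Let $W_1>\cdots>W_r$, and let $\lambda$ be an eigenvalue with $|\lambda|=W_j$. If $M$ is sharp above, its right eigenvectors for $\lambda$ satisfy $|f_s|\leq|f_1|/\pi_{1s}$. If $M$ is sharp below, its left eigenvectors satisfy $|\phi_s|\leq|\phi_1|W_1/(W_s\pi_{s1})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A cycle crosses each interval $[i,i+1]$ as often upwards as downwards. The product of the $\pi_{st}$ along it is therefore a non-empty product of $\kappa_i$'s, which gives (1).

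Let $\Delta$ be the adjugate of $\lambda-M$. For $i\neq j$, $\Delta_{ij}$ is a sum over the paths from $i$ to $j$ without repetition. Each term is the product of the entries of $M$ along the path and of the complementary principal minor. The product of the $\pi_{st}$ along a path is $\leq\pi_{ij}$, strictly if the path is not monotone. Hence
\begin{equation}\label{adj}
|\Delta_{ij}|\leq W_i\pi_{ij}\prod_{s\neq i,j}w_s.
\end{equation}
Suppose that $M$ is sharp in the direction from $i$ to $j$, that $|\lambda|\leq W_s$ strictly between $i$ and $j$, and that $|\lambda-M_{ss}|=w_s$ outside the closed interval. Then the monotone path with unit steps is the only one attaining the bound, and (\ref{adj}) is an equality.

Now (2) follows from Jacobi's identity, by which $\Delta_{ii}\Delta_{jj}-\Delta_{ij}\Delta_{ji}$ is $F(\lambda)$ times the principal minor omitting $i$ and $j$. For (3), put $\Pi=\prod_sw_s$. We have $|\Delta_{sj}|\leq\pi_{sj}\Pi/W_j$ and $|\Delta_{js}|\leq\pi_{js}\Pi/W_s$, with equality for $s=1$ under the respective hypotheses (by (1) if $j=1$). So the eigenvectors are proportional to the column, respectively the row, of index $j$ of $\Delta$. We conclude with $\pi_{1s}\pi_{sj}\leq\pi_{1j}$ and $\pi_{js}\pi_{s1}\leq\pi_{j1}$.
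\end{proof}

Applying (1) to the Gauss norms in $\lambda$, we see that if the diagonal is full, the roots of $F$ can be numbered so that $\lambda_i\sim M_{ii}$. In particular $F_{\uk}$ is separable. If $W_1>\cdots>W_r$ and only the first diagonal entries are known to be full, the same holds for the corresponding largest roots.

\begin{Lemma}\label{trace}
Let $M$ be controlled, with $W_1>\cdots>W_r$. Let $i<r$ and suppose that $|M_{ss}|=W_s$ for $s\leq i$. Then $F$ has exactly $i$ roots $\lambda_1,\ldots,\lambda_i$ of absolute value $>W_{i+1}$, and
$$\Big|\sum_{s\leq i}(\lambda_s-M_{ss})-\frac{M_{i,i+1}M_{i+1,i}}{M_{ii}}\Big|<\kappa_iW_{i+1}.$$
\end{Lemma}

\begin{proof}
After a diagonal conjugation, $U_s=L_s=\kappa_s^{1/2}$. Write $M=\left(\begin{smallmatrix}P&P'\\R&S\end{smallmatrix}\right)$ with $P$ of size $i$. Then $P=\operatorname{diag}(M_{ss})(1+N)$ with $\|N\|<1$, and
$$\|P^{-1}\|\leq W_i^{-1},\quad\|P^{-1}P'\|\leq\kappa_i^{1/2},\quad\|R\|\leq\kappa_i^{1/2}W_{i+1},\quad\|S\|\leq W_{i+1}.$$
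By contraction, $Y=P^{-1}(-P'+YRY+YS)$ has a solution with $\|Y\|\leq\kappa_i^{1/2}$. It puts $M$ in block triangular form, with diagonal blocks $P-YR$ and $S+RY$. Their eigenvalues have absolute values $\geq W_i$ and $\leq W_{i+1}$ respectively. The sum in the statement is thus $-\operatorname{tr}(YR)$. Up to a matrix of norm $<\kappa_i^{1/2}$, the only non-zero entry of $Y$ is $-M_{i,i+1}/M_{ii}$, in position $(i,i+1)$.
\end{proof}

\begin{Lemma}\label{jacobi}
Let $\alpha,\beta\geq1$ with $\alpha+\beta<p$, and write $(1-x)^\alpha(z-x)^\beta=\sum_jh_j(z)x^j$ in $\FF_p[z,x]$. If $0<j<\alpha+\beta$, then $h_j$ has a root $z_0\neq0$, and $h_{j\pm1}(z_0)\neq0$.
\end{Lemma}

\begin{proof}
The polynomial $h_j$ has at least two monomials. The first-order differential equation of the product expresses $z(i+1)h_{i+1}$ as a combination of $h_i$ and $h_{i-1}$. If two consecutive coefficients vanished at $z_0$, so would $h_{\alpha+\beta}=\pm1$.
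\end{proof}

\subsection{Local Galois groups}\label{local}

We may assume that the $k_i$ are prime to $p$. We keep $u=t_0$ as a variable and give $t_1,\ldots,t_\nu$ values in $\Omega$ with multiplicatively independent absolute values. These values are algebraically independent over $\overline{\FF}_p$.

By an {\em affinoid} $\UU$ we mean a closed disc of the $u$-line minus finitely many open discs. Its ring of analytic functions $\OO(\UU)$ is a principal domain. The Galois group $G(\UU)$ of $F$ over the fraction field is a subgroup of $G$, and it increases with $\UU$. A root, or a sum of roots, is fixed by $G(\UU)$ if and only if it is analytic on $\UU$. We use Hensel's lemma in the following form: if the Newton polygon of a monic polynomial over $\OO(\UU)$ has a vertex at the same abscissa at every point, the corresponding factorization holds over $\OO(\UU)$.

For a closed disc $D$, let $\HH(D)$ be the completion of the fraction field of $\OO(D)$ for the supremum norm. Evaluation at a zero of $a$ shows:
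\begin{equation}\label{pole}
\begin{array}{c}\text{if }\epsilon\in\OO(D)^\times\text{ and }a\in\OO(D)\setminus\{0\}\text{ has a zero,}\\ \text{then no }y\in\OO(D)\text{ satisfies }y\sim\epsilon/a\text{ in }\HH(D).\end{array}
\end{equation}

If part (2) of Theorem \ref{several} failed for $t_0,t_1$, the restriction of $\chi$ to $\Omega(u)$ would not depend on the value of $t_1$. To prove (2), it therefore suffices to change this restriction by changing only the value of $t_1$.

\subsection{The case of two large digit sums}\label{large}

We suppose that $\ell(k_0),\ell(k_1)\geq p$, and we put $\ell'=\ell-\ell(k_0)$.

\subsubsection{Construction of transpositions}\label{transp}

We choose $|t_1|,\ldots,|t_\nu|<1$, with $|t_1|$ the largest, and we let $|u|>1$. All the clusters are pure. Call an index $i$ {\em left}, {\em central} or {\em right} according as $n_i<\ell'$, $n_i=\ell'$ or $n_i>\ell'$. The index $1$ is left and $r$ is right. The $W_i$ increase strictly on the left and decrease strictly on the right, and a central $W_i$ exceeds all the others. For $i$ left and $j$ right,
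\begin{equation}\label{ratio}
M_{ii}/M_{jj}\sim\xi\,\tau_{n_i+1}\cdots\tau_{n_j},\qquad\xi\in\FF_p^\times.
\end{equation}
The exponents of $u$ and $t_1$ in this monomial are prime to $p$. So $W_i=W_j$ on exactly one circle $|u|=R$, and $M_{ii}\sim M_{jj}$ on finitely many residue discs of this circle.

Let $\UU_0$ be a large closed annulus in $|u|>1$, minus these residue discs for all the pairs. On $\UU_0$, $F$ splits with roots $\lambda_s\sim M_{ss}$, as the factorization below shows. This fixes their numbering.

Take a pair $(i,j)$ such that $i$ is the last left index or $j$ is the first right index. Let $R$ be its radius and $D^\circ$ one of its residue discs. On a thin annulus around $|u|=R$, the polynomial $F$ is a product of linear factors and of one quadratic factor for each pair $(i',j')$ of radius $R$. For such a pair, let $b\sim M_{j'j'}$ be the analytic root of the principal minor omitting $i'$, and write the quadratic factor as
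\begin{equation}\label{quad}
y^2-ay-\epsilon,\qquad y=\lambda-b.
\end{equation}
By Lemma \ref{minors},
$$|a-M_{i'i'}+M_{j'j'}|<\max(W_{i'},W_{j'}),\qquad|\epsilon|=\kappa_{i'j'}W_{i'}W_{j'}.$$
This description is valid near the circle of any pair, and (\ref{quad}) splits wherever $|a|^2>|\epsilon|$. By (\ref{ratio}), either $|a|=W_{i'}$ on $D^\circ$, or $a$ has a single zero $u'$ there and $|a|=W_{i'}|u-u'|/R$. The second case occurs for $(i,j)$.

Let $\UU$ be $\UU_0\cup D^\circ$ minus the open discs of radius $\kappa_{ij}^{1/2}R$ around all these zeros. By our choice of $(i,j)$, any other pair of radius $R$ has $i'<i$ and $j'>j$, hence $\kappa_{i'j'}<\kappa_{ij}$. Its factor satisfies $|a|^2>|\epsilon|$ on $\UU$, and its roots are analytic. For $(i,j)$ itself, let $D$ be the closed disc of radius $\kappa_{ij}^{1/2}R$ around $u'$. Over $\HH(D)$, which contains $\OO(\UU)$, the factor (\ref{quad}) reduces after scaling to $y^2-zy-1$, where $z$ is a coordinate of $D$. This is irreducible. Therefore $G(\UU)$ is generated by the transposition $(i\,j)$.

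These transpositions generate all the permutations of the non-central indices. Moreover $\chi$ is non-trivial over $\HH(D)$. After a small change of $|t_1|$, the $W_s$ are distinct on $|u|=R$ and $F$ splits on $D$. This proves part (2) for $t_0,t_1$.

\subsubsection{The central index}

Suppose that there is a central index $i$ and that $G\neq\Sym_r$. Then $G$ fixes $\lambda_i$, which is therefore a polynomial in all the variables. As $|\lambda_i|=|u|^{k_0}$ on $\UU_0$, it has degree $k_0$ in $u$, with a leading coefficient of absolute value $1$. This coefficient is an eigenvalue of the operator $T$ formed with the points $\tau_1,\ldots,\tau_{\ell'}$ alone. Apart from the trivial eigenvalue $1$, these eigenvalues have absolute value $<1$. So $\lambda_i$ is monic in $u$.

We now choose new values, with $|t_1|,\ldots,|t_\nu|>1$. Let $\tau$ be the largest of their points and $\alpha$ its multiplicity. Let $\beta$ be the units digit of $k_0$, and $n=n_i=\ell'$. For $|u|>|\tau|$ no root of $F$ vanishes. Our monic polynomial thus has Gauss norm $|\tau|^{k_0}=W_i$ on the circle $|u|=|\tau|$, and it is again the root of index $i$.

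On this circle the only cluster which may fail to be pure occupies the positions $n-\alpha+1,\ldots,n+\beta$. So $M$ is controlled, and the $M_{ss}$ with $s\neq i$ are full at every point. The entry $M_{ii}$ is full for the Gauss norm. The roots $\lambda_1,\ldots,\lambda_{i-1}$ are analytic on the circle, and hence so is $\Sigma=\sum_{s\leq i}(\lambda_s-M_{ss})$. Lemma \ref{trace}, applied to the Gauss norm, gives at every point
\begin{equation}\label{sigma}
|\Sigma|\leq|\tau|\gamma_{n+p},\qquad|c_n\Sigma-c_{n-1}c_{n+p}|<\gamma_{n-1}\gamma_{n+p}.
\end{equation}
If $\alpha+\beta<p$, Lemma \ref{jacobi} provides a point where $c_n=0$ and $c_{n-1}$ is full. Since $c_{n+p}$ is full, this contradicts (\ref{sigma}).

If $\alpha+\beta\geq p$, we evaluate at $u=\tau$. Then $g=(\tau^p-x^p)h$, where $h=\sum h_jx^j$ has pure clusters. The polynomial $g^\flat=(\tau^p-x)h$ has the same series $Z$ as $g$, so $F=\lambda F^\flat$ by Proposition \ref{det}. The analytic function $\prod_{s\neq i}\lambda_s\sim\prod_{s\neq i}M_{ss}$ is a unit on the circle. Hence $\lambda_i=0$ at our point.

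The clusters of $g^\flat$ have at most $p$ points. Its first $i-1$ diagonal entries are full, and $W^\flat_s=W_s$ for $s<i$, while $W_i^\flat=W_{i+1}$. By Lemma \ref{trace} for $g^\flat$, the sum $\sum_{s<i}\lambda_s$ differs from $\sum_{s<i}c^\flat_{n_s}$ by at most $|\tau_{n_{i-1}}|\gamma^\flat_{n+1}\leq|\tau|\gamma_{n+p}$. Now
$$c_{n_s}=\tau^ph_{n_s}-h_{n_{s-1}-1},\qquad c_{n_s}^\flat=\tau^ph_{n_s}-h_{n_s-1},$$
so that $\sum_{s<i}c^\flat_{n_s}-\sum_{s\leq i}c_{n_s}=-\tau^ph_n$. As $|h_n|=\gamma_{n+p}$, we get $|\Sigma|=|\tau|^p\gamma_{n+p}$, again contradicting (\ref{sigma}). Thus $G=\Sym_r$.

\subsection{The case of a small digit sum}\label{small}

We suppose that $\ell(k_0)<p$. We choose $|t_1|,\ldots,|t_\nu|>1$ so that, in absolute value, every point of $t_{i+1}$ exceeds the $p$-th power of every point of $t_i$. Let $\tau$ be the $(p-\ell(k_0))$-th of these points, and $\alpha$ its multiplicity. Let $v$ be the highest point of $u$, and $\beta$ its multiplicity. As $v$ is a Frobenius power of $u$, discs in $v$ are discs in $u$.

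We work on the circle $|v|=|\tau|$. The cluster of $\tau$ and $v$ occupies positions $e+1,\ldots,d$, where
$$d=e+\alpha+\beta,\qquad e+\beta\leq p-1,\qquad p\leq d\leq2p-2.$$
The later clusters are pure. Hence $W_1>\cdots>W_r$, the $M_{ss}$ are full for $s\geq2$, and $M$ is controlled. It is sharp below, by (\ref{strict}).

We shall prove that the Galois group on this circle is $\Sym_r$. If $\tau$ is a point of $t_1$, this also gives part (2) for $t_0,t_1$: after a generic change of $|t_1|$, all the clusters are pure on the same circle, and $F$ splits there. So for part (2) we may assume that all the points of $t_1$ are smaller than $\tau$.

\subsubsection{The case of $\alpha+\beta<p$}

Here $d\leq2p-3$. Put
$$a=M_{11}=c_{p-1},\qquad\rho_j=\kappa_{1j}W_1,\qquad\omega=\max(W_2,\rho_2)<W_1.$$
By Lemma \ref{jacobi}, there is a residue disc on which $a$ has a zero and $c_{p-2},c_p$ are full. There $M$ is sharp on both sides. Let $D$ be a closed disc in it, containing a zero of $a$ and so large that $\sup_D|a|>\omega$. The principal minor $B$ omitting $1$ has analytic roots $b_j\sim M_{jj}$, $2\leq j\leq r$. By Lemma \ref{minors}(2), at every point of $D$,
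\begin{equation}\label{partial}
\frac FB=\lambda-a-\sum_{j\geq2}\frac{\epsilon_j}{\lambda-b_j},\qquad|\epsilon_j|=\Big|\frac{F(b_j)}{B'(b_j)}\Big|=\rho_jW_j.
\end{equation}
Wherever $|a|>\omega$, and in particular in $\HH(D)$, successive approximation gives roots
\begin{equation}\label{roots}
\lambda_1\sim a,\qquad\lambda_j-b_j\sim-\epsilon_j/a\quad(j\geq2).
\end{equation}
For a non-empty set $I$ of indices $\geq2$, we have $\sum_{j\in I}(\lambda_j-b_j)\sim-\epsilon_{\min I}/a$. By (\ref{pole}), $I$ is not stable under $G(D)$. So $G(D)$ is transitive.

We claim that $\rho_2/W_2=|\tau_{p-1}\cdots\tau_{2p-2}/\tau_{2p-1}|$ is not $1$. Otherwise, by multiplicative independence, each of these points would have absolute value $|\tau|^{p^i}$ for some $i$. A sum of $p$ powers of $p$ is a power of $p$ only if they are all equal. The cluster of $\tau$ would then have at least $p$ points, which is false. It follows that $|b_2\pm\epsilon_2/b_2|=\omega$.

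Put $a'=a-\epsilon_2/b_2$ and $a''=a-b_2$, and take $\omega'<\omega$ sufficiently close to $\omega$. Let $D',D''\subset D$ be closed discs on which $a'$, respectively $a''$, has a zero and has supremum $\omega'$. The equation $F=0$ reads
\begin{equation}\label{first}
\frac{\lambda(\lambda-b_2-\epsilon_2/b_2)}{\lambda-b_2}=a'+\sum_{j\geq3}\frac{\epsilon_j}{\lambda-b_j}.
\end{equation}
On $D'$, the left side dominates for the Gauss norm $|\lambda|=\omega$. So one root has absolute value $\omega$ and the others are smaller, and this root is analytic. Since $\omega'>\max(\rho_3,\omega W_3/W_2)$ when $r\geq3$, there are roots in $\HH(D')$ with $\lambda_j-b_j\sim-\epsilon_j/a'$ for $j\geq3$. As above, no non-empty set of them is stable under $G(D')$. They form a single orbit with the one remaining root. Hence $G(D)$ is doubly transitive.

On $D''$ we have $|a'|=\omega$ everywhere. By (\ref{first}), there are roots $\lambda_j\sim b_j$ for $j\geq3$, and the other two are larger. So these $r-2$ roots are analytic. With $y=\lambda-b_2$, the equation also reads
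$$y-\frac{\epsilon_2}y=a''+\sum_{j\geq3}\frac{\epsilon_j}{\lambda-b_j}.$$
We have $|\epsilon_2|/\omega'<\omega'$ and $|\epsilon_2|/\omega'\neq W_2$. For $|y|=|\epsilon_2|/\omega'$ the last sum is therefore smaller than $\omega'$, and there is a solution $y\sim-\epsilon_2/a''$ in $\HH(D'')$. It is not analytic, by (\ref{pole}). Thus $G(D'')$ is generated by a transposition, and $G(D)=\Sym_r$.

For part (2), replace $t_1$ by a value whose largest point has absolute value $\eta|\tau|$, with $\eta<1$ close to $1$. This multiplies $g$ by a series $1+\sum_{i\geq1}\sigma_ix^{-i}$ with $|\sigma_1|=\eta|\tau|$ and $|\sigma_i|\leq(\eta|\tau|)^i$. So $a$ changes by $\sum_i\sigma_ic_{p-1+i}$, which has absolute value $\eta W_1>\omega$. Formula (\ref{partial}) remains valid, with the same $W_j$ and $\rho_j$. On $D''$ we had $|a|\leq\omega$, and we now have $|a|>\omega$. By (\ref{roots}), $F$ now splits on $D''$, so that $\chi$ has changed.

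\subsubsection{The case of $\alpha+\beta\geq p$: a decomposition of $F$}

Put $\mu=\alpha+\beta-p+1$ and $\delta=v/\tau-1$. Let $D$ be the disc $|\delta|\leq\eta$, with $\eta<1$ sufficiently close to $1$. Let $m\geq1$ be the least integer such that $\tau^{p^m}$ occurs fewer than $p-1$ times among the points. It is the length of the carry which takes place when $v=\tau$. As $\ell\geq d+(m-1)(p-1)$, we have $m\leq r$.

\begin{Lemma}\label{carry}
Over $\OO(D)$ we can write $F=F^0-aB$, where
$$F^0=\prod_{j=1}^r(\lambda-b_j^0),\qquad B=\prod_{j=2}^r(\lambda-b_j),\qquad|a|=W_1|\delta|^\mu,\qquad|b_j|=W_j,$$
with $b_j^0=0$ for $j\leq m$ and $|b_j^0|=W_j$ for $j>m$. At a point where $\delta\neq0$, the polynomials $F^0$ and $B$ have no common root.
\end{Lemma}

\begin{proof}
For $f\in V$, the value $(Tf)(z^p)$ is $z^p$ times the coefficient of $(x-z)^{p-1}$ in $gf/x$. Indeed $\binom{n-1}{p-1}$ is $1$ or $0$ modulo $p$, according as $p$ divides $n$ or not. It follows that
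\begin{equation}\label{run}
(Tf)(\tau^{p^{i+1}})=C_if(\tau^{p^i})\qquad(1\leq i<m),
\end{equation}
with $C_i$ independent of $f$. Write $g=(\tau-x)^\alpha(v-x)^\beta h$ and expand $hf/x=\sum_iH_iy^i$ in $y=1-x/\tau$. The same formula gives
\begin{equation}\label{Lambda}
\Lambda(f):=(Tf)(\tau^p)=\tau^{1+\alpha+\beta}\delta^\mu\sum_{i=0}^{p-1-\alpha}\binom\beta{p-1-\alpha-i}\delta^iH_i.
\end{equation}
If $f$ has no zero in $|x-\tau|<|\tau|$, then $|H_i|\leq|H_0|$, and the term $i=0$ of the sum dominates. In particular $|\Lambda(x)|=|\tau|^pW_1|\delta|^\mu$.

Let $P=\prod_{i=1}^m(\tau^{p^i}-x)$. Let $f_0\in V$ be the multiple of $xP/(\tau^p-x)$ with $f_0(\tau^p)=1$. We define
$$T^0f=Tf-\Lambda(f)f_0,\qquad F^0=\det(\lambda-T^0).$$
Let $V^*$ have basis $x,\ldots,x^{r-m}$. By (\ref{run}), $T^0$ preserves $PV^*$ and is nilpotent on $V/PV^*$. For $f^*\in V^*$ we have $T(Pf^*)=P\psi(g^*f^*)$, where
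$$g^*=g(x)P(x)/P(x^p)\in\Omega((1/x)).$$
Since $f_0/P$ has no term of positive degree, the matrix of $T^0$ on $PV^*$ is the matrix $M^*=(c^*_{pi-j})$ of size $r-m$ formed with the coefficients of $g^*$.

Now $g^*$ is a product of two factors. The first is a rational function of degree $d-p\leq p-2$, whose zeros and poles have absolute value $\leq|\tau|$. The second is a polynomial with pure clusters, whose points are $\tau^{p^m}$ and the $\tau_j$ with $j>d+(m-1)(p-1)$. Number these points from $d-p+1$ onwards, and assign the absolute value $|\tau|$ to all the earlier positions, including the non-positive ones. Then $|c_n^*|\leq\gamma_n^*$, with equality for $d-p\leq n\leq\deg g^*$. So $M^*$ is controlled and sharp on both sides, with full diagonal and $W_s^*=W_{s+m}$. This gives the factorization of $F^0$.

As $T-T^0$ has rank at most one,
\begin{equation}\label{rankone}
F^0-F=\Lambda\big(\operatorname{adj}(\lambda-T^0)f_0\big),
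\end{equation}
which is divisible by $\delta^\mu$. We have $\Lambda(x)=\sum_sc_{ps-1}\tau^{ps}$, whence $|M_{11}-\tau^{-p}\Lambda(x)|\leq\kappa_1W_1$. By Lemma \ref{minors}(1), the coefficient of $\lambda^{r-s}$ in $F^0-F$ therefore differs from $\pm\tau^{-p}\Lambda(x)M_{22}\cdots M_{ss}$ by at most $cW_1\cdots W_s$, with $c<1$ independent of $\eta$. If $\eta^\mu>c$, its quotient by $\delta^\mu$ is a unit of absolute value $W_1\cdots W_s$, by the maximum principle. This gives $a$ and the factorization of $B$.

Suppose finally that $\lambda$ is a common root at a point where $\delta\neq0$. Then $\lambda=b_j^0$ with $j>m$, and this is a simple eigenvalue of $T^0$. Let $f=Pf^*$ and $\phi$ be right and left eigenvectors. By (\ref{rankone}), $\Lambda(f)\phi(f_0)=0$. Lemma \ref{minors}(3) for $M^*$ gives $|f_s^*|\leq|f_1^*||\tau|^{-p(s-1)}$. So $f/x$ has no zero in $|x|\leq|\tau|$, and $\Lambda(f)\neq0$ by (\ref{Lambda}).

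Thus $\phi(f_0)=0$, and $\phi$ is a left eigenvector of $M$. By Lemma \ref{minors}(3), for $2\leq s\leq m$,
$$|\phi_s|\leq|\phi_1|\prod_{i<s}|\tau_{n_i+1}\cdots\tau_{n_i+p}|<|\phi_1|\prod_{i<s}|\tau|^{p^{i+1}}.$$
Here we used $|\tau_{n_i+1}|\leq|\tau|^{p^{i-1}}$ and $|\tau_{n_i+p}|\leq|\tau|^{p^i}$, which hold for $i<m$ because $d\geq p$. The coefficient of $x^s$ in $f_0$, divided by that of $x$, has absolute value $\prod_{i<s}|\tau|^{-p^{i+1}}$. The first term of $\phi(f_0)$ therefore dominates the others, a contradiction.
\end{proof}

\subsubsection{The case of $\alpha+\beta\geq p$: the group}

For the Gauss norm $|\lambda|=\rho$, we have
$$|F^0/B|=\rho^m\Big/\prod_{s=2}^m\max(\rho,W_s),$$
a strictly increasing function of $\rho$. Let $\omega_j$ be its value at $W_j$, so that $W_2=\omega_2>\cdots>\omega_r$. Where $|a|>\omega_j$, the polynomial $F$ has roots $\lambda_s\sim b_s$ for $s\geq j$, and its other roots are larger. This numbers the roots near the boundary of $D$. It also shows that $\lambda_{j+1},\ldots,\lambda_r$ are analytic on the annulus
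$$\UU_j=\{u\in D:|a|\geq\omega_j\}.$$

Suppose that $\lambda_j$ is analytic on $\UU_j$, for some $j\geq2$. Then $\lambda_j-b_j$ divides $F(b_j)=F^0(b_j)$, and $\lambda_j-b_j^0$ divides $F(b_j^0)=-aB(b_j^0)$. By Lemma \ref{carry},
$$y=\frac{\lambda_j-b_j}{\lambda_j-b_j^0}$$
is a unit on $\UU_j$ which never takes the value $1$. The equation $F^0(\lambda_j)=aB(\lambda_j)$ gives $|y|=\omega_j/|a|$ where $|a|>\omega_j$. A unit on an annulus has a dominant monomial in its Laurent expansion. Here this monomial is non-constant and has absolute value $1$ on the inner circle. So $y$ takes the value $1$ on that circle, a contradiction.

Hence $G(\UU_j)$ fixes $j+1,\ldots,r$ and moves $j$. Since the $\UU_j$ increase, induction gives $G(\UU_j)=\Sym_j$ for $j=2,\ldots,r$.

For part (2), note that $\chi$ is non-trivial on $\UU_2$, while $F$ splits on every closed annulus in $W_2/W_1<|\delta|^\mu<1$. Give $t_1$ a new value, much larger than all the others. As $\alpha+\beta\geq p$, the point $\tau$ is still the $(p-\ell(k_0))$-th one, and the above applies with the same $\delta$ and $\mu$. In $W_1/W_2=|\tau_p\cdots\tau_{2p-2}|$ no factor has decreased, and the factor in the former position $d$ has increased. So $F$ now splits on the former annulus $\UU_2$, and $\chi$ has changed.

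\subsubsection{End of proof of Theorem \ref{several}}

Take any two of the variables. If one of their exponents has digit sum $<p$, we call that variable $t_0$ and the other $t_1$, and we apply \S\ref{small}. Otherwise we apply \S\ref{large}. In both cases we obtain (1), and (2) for the chosen pair.\qed

\section{Specialization to one variable}

We produce Frobenius elements of $G_k$ by counting points on twisted covers. This is a classical method; see \cite{DL}, and \cite{ZAN} for its use in Hilbert irreducibility along sparse sets. We need an estimate whose exponents do not depend on the dimension. By Cafure and Matera \cite[Theorem 5.2]{CM}, an absolutely irreducible hypersurface of degree $\leq\delta$ in $\mathbb{A}^{N+1}$ over $\FF_Q$ has at least
\begin{equation}\label{cm}
Q^N-\delta^2Q^{N-1/2}-5\delta^{13/3}Q^{N-1}
\end{equation}
rational points.

\begin{Proposition}\label{special}
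Let $Q$ be a power of $p$ and $k=\sum_{i=0}^\nu k_iQ^i$, with $\nu\geq1$, $k_i\geq0$ and $k_0k_\nu\neq0$. Put $r=r(k)$, $N=2\nu+1$ and $\delta=r!^N\sum_ik_i$. If $Q\geq32\delta^5$, then $G_k=\Sym_r$.
\end{Proposition}

\begin{proof}
Take variables $t_j$ indexed by $\ZZ/N\ZZ$, and let $F^{(j)}$ be $F_{\uk}$ in the variables $t_j,\ldots,t_{j+\nu}$. Among these $N$ polynomials, only $F^{(j)}$ involves both $t_j$ and $t_{j+\nu}$. By Theorem \ref{several}(2), their sign characters are multiplicatively independent.

It follows that the geometric Galois group of $\prod_jF^{(j)}$ is $\Sym_r^N$. Indeed, suppose that the first $j$ polynomials have group $\Sym_r^j$. The group of the next one over their splitting field is normal in $\Sym_r$. If it were proper, it would consist of even permutations. The next sign character would then be a character of $\Sym_r^j$, hence a product of the previous ones.

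The equations $F^{(j)}=\prod_i(\lambda-\lambda_{j,i})$ thus define a geometrically integral variety $Y$, finite and flat of degree $r!^N$ over $\mathbb{A}^N$. Fix $\sigma\in\Sym_r$. We give the ambient vector space the $\FF_Q$-structure whose rational points are the solutions of
$$t_j^Q=t_{j+1},\qquad\lambda_{j,i}^Q=\lambda_{j+1,i}\quad(0\leq j<N-1),\qquad\lambda_{N-1,i}^Q=\lambda_{0,\sigma(i)},$$
the first equation being imposed for all $j\in\ZZ/N\ZZ$. Both $Y$ and its projection are defined over $\FF_Q$ for this structure.

As $Q>r!^N$, there is a rational linear form $\xi$ in the $\lambda_{j,i}$ whose restriction to $Y$ is fixed by no non-trivial element of $\Sym_r^N$. Its characteristic polynomial $\Phi(\xi,\underline t)$ is absolutely irreducible and separable in $\xi$. It has total degree $\leq\delta$, because the entries of $M$ have degree $\leq\sum_ik_i$. Its discriminant has degree $\leq\delta^2$, so it vanishes at no more than $\delta^3Q^{N-1}$ rational points of $\Phi=0$. This is less than (\ref{cm}).

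There is therefore a rational point of $\Phi=0$ where the discriminant does not vanish. It comes from a unique point of $Y$, which is rational and lies in a fiber with $r!^N$ distinct points. By (\ref{subst}), the value of $F_k$ at $\theta=t_0\in\FF_{Q^N}$ has the distinct roots $\lambda_{0,i}$, and the $Q^N$-th power map permutes them by $\sigma$. So $G_k$ meets every conjugacy class of $\Sym_r$. By Jordan's lemma, no proper subgroup does so.
\end{proof}

\subsection{End of proof of Theorem \ref{main}}

Let $0=e_1<\cdots<e_s=E$ be the positions of the non-zero digits of $k$. We have $2\leq r<s$ and $E\geq2000^s$. Dirichlet's approximation theorem gives an integer $1\leq\nu\leq40^{s-2}$ and integers $\nu_j\in[0,\nu]$ such that
$$|\nu e_j/E-\nu_j|\leq1/40,\qquad\nu_1=0,\qquad\nu_s=\nu.$$
Put $H=\lfloor E/\nu\rfloor$, $Q=p^H$ and $w=\lfloor(H+1)/40\rfloor+\nu$. Then $|e_j-\nu_jH|\leq w$. Grouping the digits according to $\nu_j$, we get
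$$p^wk=\sum_{i=0}^\nu k_iQ^i,\qquad k_0k_\nu\neq0,\qquad\sum_ik_i\leq sp^{2w+1}.$$
Since $E\geq27\nu^2s^2$, we have $H\geq27\nu s^2$. With $\log_pr!\leq s^2$, the number $\delta$ of Proposition \ref{special} satisfies
$$\log_p(32\delta^5)\leq10+15\nu s^2+5s+10w\leq H/4+20\nu s^2\leq H.$$
Hence $G_k=G_{p^wk}=\Sym_r$.\qed

\section{Further exponents: a single short gap}

We now prove Theorem \ref{gap}. The use of the Hodge index theorem below is in the spirit of Nori's weak Lefschetz theorem \cite{NOR}. Let $F$ be the polynomial with exponents $m,n$ in the variables $t,u$, and let $F_t$ be its derivative in $t$. With $\lambda_1,\ldots,\lambda_r$ its roots, put
$$E=\sum_{i<j}F_t(\lambda_i)F_t(\lambda_j)\prod_{\substack{i'<j'\\(i',j')\neq(i,j)}}(\lambda_{i'}-\lambda_{j'})^2\in\FF_p[t,u].$$
At a zero of the discriminant of $F$, the condition $E\neq0$ means that exactly one pair of roots coincide and that $F_t\neq0$ at the double root.

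\begin{Lemma}\label{fold}
The discriminant of $F$ has an irreducible factor $B\in\overline{\FF}_p[t,u]$ with $B\nmid E$, $B_t\neq0$ and $\deg_uB\geq1$.
\end{Lemma}

\begin{proof}
In \S\ref{transp}, take $i=1$ and let $j$ be the first right index. No other pair has the same radius $R$. The factorization made there, with its only quadratic factor (\ref{quad}), is analytic in both variables on the product of the circles. By (\ref{ratio}) and Cauchy's estimates, $|ta_t|=W_1$ and $|t\epsilon_t|\leq|\epsilon|<W_1^2$.

Take a zero of $a^2+4\epsilon$ in $D^\circ$. The double root has $|y|=|\epsilon|^{1/2}$, so $a_ty+\epsilon_t\neq0$, and $E\neq0$ at this point. Near it, the reduced discriminant curve is defined by $a^2+4\epsilon$ if $p$ is odd, and by $a$ if $p=2$. In both cases the derivative in $t$ is non-zero. We take for $B$ the factor vanishing at this point. It involves $u$, because the value of $t$ is transcendental.
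\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
We work over $\overline{\FF}_p$. On $\PP^1\times\PP^1$, let $L$ be the class of bidegree $(m,n)$ and let $\Gamma$ be the curve $u=t^Q$. The bidegrees of $B$ and $E$ are at most those of $r^2L$ and $2r^2L$. So
$$B\cdot L\leq2r^2mn,\qquad\Gamma\cdot L\leq2Qn,\qquad\Gamma\cdot B\geq Q.$$

Call a point of $\Gamma\cap B$ {\em bad} if it is $(\infty,\infty)$ or if $E$ vanishes there. Since $Q>\deg_tB$, the multiplicity of $\Gamma\cap B$ at $(t_*,u_*)$ is the order of $B(t,u_*)$ at $t_*$. It is at most $r^2m$ at infinity. Elsewhere it exceeds the intersection multiplicity of $B$ and $B_t$ by at most $1$. The bad points therefore have total multiplicity at most
$$B\cdot E+B\cdot B_t+r^2m\leq7r^4mn.$$

Let $\varpi:Y\to\PP^1\times\PP^1$ be the normalization in the splitting field of $F$. Its group is $\Sym_r$ by Theorem \ref{several}, and the $\lambda_i$ are sections of $\varpi^*L$. We write $\langle\ ,\ \rangle$ for Mumford's intersection pairing \cite{MUM} on the normal surface $Y$, divided by $r!$. It satisfies the projection formula and the Hodge index theorem. For effective divisors without common component, it is a sum of non-negative local terms.

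The divisor $\varpi^*\Gamma$ is reduced, since $F_k$ is separable, and the stabilizers of its components are the conjugates of $G_k$. Write $\varpi^*\Gamma=C+C'$, where $C$ is the sum of the components which are not stable under $(1\,2)$. Put $N=\binom r2$. Then $\varpi_*C=r!\,\vartheta\,\Gamma$, where $\vartheta$ is the proportion of transpositions outside $G_k$. Suppose that $G_k\neq\Sym_r$, so that $\vartheta\geq1/N$. Write also $\varpi^*B=R+R'$, where $R$ is the part on which $\lambda_1=\lambda_2$. Then $\varpi_*R=r!\,B/N$.

At a point of $\Gamma\cap B$ which is not bad, $\partial F_k/\partial\theta=F_t$ does not vanish at the double root. The local quadratic factor of $F_k$ is then Eisenstein after a translation, and the inertia group is generated by the corresponding transposition. Hence $C$ meets $R$ only above bad points, and
$$\langle C,R\rangle\leq7r^4mn.$$

The divisor $R'$ is bounded by that of the product of the $(\lambda_i-\lambda_j)^2$ over the pairs other than $(1,2)$. This gives
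$$\langle R,R'\rangle\leq2B\cdot L\leq4r^2mn.$$
To bound $\langle C,C'\rangle$, put $J=\prod_{i<j}(\lambda_i-\lambda_j)$. On an affine chart of $\Gamma$, the splitting algebra of $F_k$ is a tower of monogenic algebras with Jacobian $\pm J$. So $J$ multiplies its normalization into it. Applying this to the idempotent of $C$ and lifting, we find a polynomial in the roots which restricts to $J$ on $C$ and to $0$ on $C'$. The local intersection numbers of $C$ with $C'$ are thus at most those of $C$ with the divisor of $J$. Hence
$$\langle C,C'\rangle\leq N\vartheta\,\Gamma\cdot L\leq r^2\vartheta Qn.$$

The classes $C-\vartheta\varpi^*\Gamma$ and $R-\varpi^*B/N$ are orthogonal to the pull-back of an ample class. Their self-intersections are at least $-\langle C,C'\rangle$ and $-\langle R,R'\rangle$. Their product is $\langle C,R\rangle-\vartheta\,\Gamma\cdot B/N$. By the Hodge index theorem and the Cauchy--Schwarz inequality,
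$$\frac{\vartheta Q}N\leq7r^4mn+2r^2n\sqrt{\vartheta Qm}.$$
As $N<r^2/2$, this implies $\vartheta Q\leq3r^8mn^2$. Then $Q<2r^{10}mn^2$, contrary to the hypothesis.
\end{proof}

\end{document}
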